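# Diagonal layers and the twist of random domino tilings of a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twist is an integer attached to a domino tiling of a three-dimensional box and preserved by flips. We show that it is almost a complete invariant. If the sides of the box are even and comparable to $n$, then, after a fraction $e^{-cn^2}$ of the tilings is discarded, any two tilings with the same twist are joined by flips. For such boxes, and in particular for cubes, this proves a conjecture of Freire, Klivans, Milet and Saldanha.

## 1. Introduction

A *box* is a set $B=\prod_{i=1}^3\{0,\dots,n_i-1\}$, seen as a subgraph of $\mathbb Z^3$ with vertices colored alternately black and white. A *domino* is an edge, a *tiling* is a perfect matching and a *plaquette* is a cycle of length four. A *flip* replaces two dominoes in a plaquette by its other two edges. We write $N\approx N'$ if the tilings $N,N'$ are joined by flips.

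In a planar disk, flips connect all tilings [T]. Each flip reverses the sign that a tiling carries in the determinant of the black-to-white adjacency matrix. Saldanha and Tomei [ST] pair tilings by means of flips found along a diagonal, and so prove bijectively the theorem of Deift and Tomei [DT] that this determinant is $0$ or $\pm1$.

In dimension three, flips preserve an integer, the *twist* $\operatorname{Tw}(N)$ [MS]. Its parity is the sign of $N$ in the Kasteleyn determinant [KS]. The twist does not determine the flip component: the $4\times4\times4$ box already has tilings of twist $0$ which admit no flip. Freire, Klivans, Milet and Saldanha [FKMS] showed that tilings of equal twist become connected after subdivision. They conjectured that, for large regions, subdivision is almost never needed. Saldanha [S2] formulated the conjecture for boxes and proved its analogue when the base is fixed and only the height grows; see [KS] for higher dimensions. For the cube of side $n$, Hartarsky, Lichev and Toninelli [HLT] showed that, if longer local moves are allowed, every component has at least $2^{cn}$ elements. We prove the following.

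**Theorem 1.** *Fix $\lambda\ge1$. There is $c>0$ such that, for large $n$ and every box with even sides between $n$ and $\lambda n$, two independent uniform tilings $M,M'$ satisfy*
$$\Pr[\operatorname{Tw}(M)=\operatorname{Tw}(M'),\ M\not\approx M']\le e^{-cn^2}.$$

The twist takes $O(n^4)$ values, so $\Pr[M\approx M'\mid \operatorname{Tw}(M)=\operatorname{Tw}(M')]\to1$, as conjectured. Also, let $q_\tau$ be the fraction of tilings which have twist $\tau$ and lie outside the largest component of that twist. The probability in the theorem is at least $\sum q_\tau^2$, so $\sum q_\tau\le e^{-c'n^2}$. The conjecture in [S2] also allows odd sides and unbounded ratios between sides, and it predicts a normal distribution for the twist. We do not address these points.

The diagonals of [ST] are replaced here by the faces of an octahedron. Two consecutive concentric octahedra are joined by a *layer* of dominoes. Moving one domino within a layer is a flip, provided the next layer contains a suitable domino. This suggests an induction on the radius, which can be carried out as long as no diagonal line in a critical position is saturated.

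We use the following result of Saldanha [S1].

**Theorem 2.** *Two tilings of equal twist of a box, whose base has even area and sides at least $3$, are joined by flips once sufficiently many floors of vertical dominoes are added on top.*

Three further results are quoted in Section 6. We also borrow the raising of dominoes through vertical floors from [S1], the use of Hall's theorem for patching from [CSW], and the unwinding of cycles from [JS].

Section 2 contains the tools for modifying a tiling and Section 3 studies a single layer. Section 4 provides the base of the induction and a place to store twist. The inductive step is in Section 5. Section 6 shows that random tilings satisfy the hypotheses.

## 2. Flows and patches

Constants $C,c>0$ vary from line to line and, unless otherwise stated, depend only on $\lambda$.

Orient edges from black to white, and regard functions on edges as real $1$-chains. A *fractional tiling* is a nonnegative function whose values around each vertex add up to $1$. The difference of two fractional tilings is a cycle, hence the boundary $\partial A$ of a real $2$-chain on plaquettes.

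Choose a vertical axis, and call the lines parallel to it *columns*. Let $X_N(v)\in\mathbb Z^2$ be the direction of the domino at $v$ if it is horizontal, and $0$ otherwise. Up to a sign convention,
$$\operatorname{Tw}(N)=\tfrac14\sum\det(X_N(v),X_N(v')),\tag{1}$$
where the sum is over pairs with $v$ below $v'$ in a column. The result does not depend on the axis [MS].

**Lemma 2.1.** *If $N-N'=\partial A$, then $\operatorname{Tw}(N)-\operatorname{Tw}(N')=\sum_\pi A(\pi)\beta_\pi(N+N')$. Here $\beta_\pi$ is a linear form, with bounded coefficients, in the edges meeting the plaquette $\pi$.*

**Proof:** Formula (1) is a quadratic form. The associated symmetric bilinear form is
$$\beta(J,K)=\tfrac18\sum\pm\det(X_J(v),X_K(v')),$$
where $v\ne v'$ lie in one column and the sign records which is higher. It suffices to evaluate $\beta(\partial\pi,N+N')$.

If $\pi$ is vertical, its two horizontal edges are opposite and at consecutive heights, so only terms with $v'\in\pi$ survive. If $\pi$ is horizontal, the terms at a given height add up, except for a fixed factor, to the flow of $N+N'$ out of the $2\times2$ square at that height. These squares are balanced. Hence the outflows above $\pi$ add up to the flow through the four vertical edges just above $\pi$, and similarly below. ∎

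Thus retiling a sub-box changes the twist by the change in the twist of the sub-box. Also, tilings which differ in $m$ edges inside a cube of side $R$ have twists within $CmR$ of each other.

**The background tiling.** Divide $\mathbb Z^3$ into *cells*, the translates of $\{0,1\}^3$ by $2\mathbb Z^3$. If a cell is tiled by four parallel dominoes, flips can turn them to any other direction. Fix a prime $q>10^6$ and put
$$\Lambda=\{x: x_1+100x_2+10^4x_3\equiv0 \bmod q\}.$$
Points of $\Lambda$ are at least $50$ apart. A *diagonal*, that is, a line of direction $e_i\pm e_j$, meets $\Lambda$ every $q$ steps.

Divide space into cubes of a large even side $p$. Tile the cells of the cube with position $z\in\mathbb Z^3$ parallel to an axis which depends on $z_1+3z_2+9z_3 \bmod 7$, using all three axes. Call this tiling $V$. There is a constant $h$ such that:

> (2) any $h$ consecutive points of a diagonal of direction $e_i\pm e_j$ include points of $\Lambda$ matched by $V$ in the directions $e_i$ and $-e_i$.

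A *site* of a tiling is a point of $\Lambda$, at distance at least $20$ from the boundary of $B$, whose cell is tiled as in $V$.

Let $y_0$ give weight $1/6$ to every edge of $B$, plus $1/12$ to the four edges of each cell face on the boundary. This is a fractional tiling. Adding multiples of two plaquettes moves the weight of the four edges between two adjacent cells into the cells; we say that their common face is *closed*. Closing all faces shows that $V-y_0$ is the boundary of a bounded chain.

**Smoothing.** Given a tiling $N$, extend the cycle $J=N-y_0$ to $\mathbb Z^3$ by reflection in the faces of the box. Let $\bar J$ be the average of its translates by the vectors of $[-s,s]^3$. A cycle and a unit translate of it differ by the boundary of the plaquettes swept out. Averaging in one direction at a time therefore gives
$$N-y_0=\bar J+\partial A,\qquad |A|\le Cs.\tag{3}$$
By symmetry, $\bar J$ and $A$ vanish on edges and plaquettes bisected by a mirror, so (3) holds in $B$. The construction at a point uses only the dominoes within distance $Cs$. We say that $N$ is *$(\delta,s)$-calm* on a set if $|\bar J|\le\delta$ there.

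**Levels.** Choose a vertex as origin. The *level* $|x|$ is the $\ell^1$ norm, and
$$D_r=\{x\in B:|x|\le r\},\qquad S_r=\{x\in B:|x|=r\}.$$
Each neighbor of a vertex is *inward* or *outward*. Two tilings *coincide outside* $D_r$ if all edges on which they differ lie in $D_r$. An *$(R,\eta)$-patch* of $M$ is a tiling which agrees with $V$ on the cells meeting $D_R$, coincides with $M$ outside $D_{(1+\eta)R}$, and retains all sites of $M$.

**Lemma 2.2.** *Given $0<\eta\le1/2$, there is $\delta>0$ such that the following holds for large $R$. Let $Q=[-2R,2R]^3\subset B$, or else let $Q=B$ and $R\ge n/10$. If $M$ is $(\delta,s)$-calm on $Q$ with $s\le R/\log^2R$, then $M$ has an $(R,\eta)$-patch. The twist of every such patch is within $C\eta R^4$ of $\operatorname{Tw}(M)$.*

**Proof:** Summation along coordinate lines gives $\bar J=\partial\bar A$ with $|\bar A|\le C\delta R$, away from those faces of $Q$ which are interior to $B$. When $Q=B$, first subtract from the horizontal components their column averages, which form a planar cycle.

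Let $\zeta$ equal $1$ up to level $(1+\eta/4)R$ and decrease linearly to $0$ at level $(1+\eta/2)R$. Then $y_0+\bar J-\partial(\zeta\bar A)$ is within $C\delta/\eta$ of $y_0$, and equals $y_0$ near $D_R$. The same operation, performed in a cube of radius $10$, makes it equal to $y_0$ near each site of $M$. Close the faces of the cells of the sites and of the cells meeting $D_R$, and put $V$ in these cells. For small $\delta$ the result $y$ is at least $1/7$ on all edges not touching these cells. Moreover $y-M=\partial A'$, with $|A'|\le Cs$ beyond level $(1+\eta/2)R$.

Let $\chi=1$ up to level $(1+3\eta/4)R$, and let $\chi$ decay exponentially at rate $1/\ell$ beyond it, where $\ell=Cs$. Make $\chi$ constant near each site, and set it to $0$ just before level $(1+\eta)R$. Put $y'=M+\partial(\chi A')$. Away from this truncation,
$$y'=(1-\chi)M+\chi\,\big(y+O(s/\ell)\big),$$
and the error term vanishes on edges touching a closed cell. So $y'\ge0$ there if $\ell/s$ is large. At the truncation, $y'$ differs from $M$ by at most $R^{-10}$.

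Delete the closed cells and the dominoes of $M$ not contained in $D_{(1+\eta)R}$. On the remaining graph, $y'$ shows that Hall's inequalities fail by less than $1$. They therefore hold, and the patch exists.

For the last claim, write $M-V=\partial A''$ with $|A''|\le C\delta R$. Let $M_R$ be a patch, and subtract from $M-M_R$ the boundary of the restriction of $A''$ to $D_R$. What remains is a cycle of $\ell^1$ norm at most $C(\eta+\delta)R^3$. Apply Lemma 2.1, with $\delta\le\eta$. ∎

The *residual graph* of a matching has an arc from black to white along every edge, and also from white to black along every domino. A directed path from an unmatched black vertex to an unmatched white one is an augmenting path.

**Lemma 2.3.** *There is $C$ such that the following holds for large $s$, with $d=Cs\log s$. Let $N$ be a matching which is perfect and $(1/100,s)$-calm within distance $d$ of $u$. Let $H\subset\Lambda$ consist of points at distance at least $20$ from the boundary, none of them matched inward. If $|u-v|\le s$, the residual graph has a path of length at most $d$ from $u$ to $v$ which uses no inward edge of a point of $H$.*

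**Proof:** Start with $y=y_0+\bar J$. Each inward edge of a point $z\in H$ lies in two plaquettes, in different planes, which contain an outward edge of $z$. Remove its weight by using each of them for one half. Now $y$ vanishes on the forbidden edges, $y\ge1/20$ on the others, and $y-N=\partial A$ with $|A|\le Cs$.

Put $\chi(x)=e^{-|x-u|/\ell}$. Let $X$ be a set within distance $d/2$ of $u$, with indicator $f$. For an edge from black $b$ to white $w$, put $g=f(w)-f(b)$. Since $g$ sums to zero around each plaquette,
$$\Big|\sum\chi\,(y-N)\,g\Big|\le C\frac s\ell\sum\chi|g|.$$
Each forbidden edge lies in a plaquette whose other edges are allowed. Hence
$$c\sum\chi|g|\le\sum\chi y|g|\le\sum\chi Ng^++2\sum\chi yg^-+C\frac s\ell\sum\chi|g|.$$
The first two sums on the right run over allowed arcs leaving $X$. With $\ell=Cs$, the set reached from $X$ in one more step thus gains $\chi$-mass at least $c\sum\chi|g|$.

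The measure $\chi$ on $B$ is a product of exponential measures on intervals. Their $L^1$ Poincaré inequalities give $\min(\chi(X),\chi(B\setminus X))\le C\ell\sum\chi|g|$. So the mass of the set reachable from $u$ grows by a factor $1+c/\ell$ at each step until it exceeds half of $\chi(B)\le C\ell^3$. The same holds for the set from which $v$ can be reached. After $C\ell\log\ell$ steps the two sets meet. ∎

## 3. Layers

From now on the origin is at distance at least $n/4$ from the boundary, and $r$ is large. Inward neighbors of points of $B$ lie in $B$.

Put $\theta=1/24$. For $\alpha\le2\theta$, let $Z_\alpha$ be the set of points of level $r$ with at least two coordinates of absolute value at least $\alpha r$. A point $x\notin Z_\alpha$ has one *dominant* coordinate; let $x^\downarrow$ be its inward neighbor in that direction. For $X\subset S_r$, let $\Gamma(X)$ be the set of inward neighbors of $X$. Let $\Gamma_\alpha(X)$ consist of the inward neighbors of $X\cap Z_\alpha$ and the points $x^\downarrow$ for $x\in X\setminus Z_\alpha$.

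Let $\varepsilon$ be a small absolute constant, and let $I(t)$ be the set of integers between $(1-\varepsilon)t$ and $t$. A set $W\subset S_r$ is *porous* if, for each axis $k$ and each $t$, at least half of the planes $x_k=t'$, $t'\in I(t)$, do not contain $\lceil\varepsilon r\rceil$ consecutive points of a diagonal which all belong to $W$.

**Lemma 3.1.** *If $X\subset S_r$ is porous and $\alpha\in\{\theta,\theta/4\}$, then*
$$|\Gamma_\alpha(X)|\ge|X|+10\,|X\cap Z_{2\alpha}|/r.$$

**Proof:** Let each point $x$ of level $r$ in $\mathbb Z^3$ send weight $p_i(x)$ to its inward neighbor in direction $i$, where $p_i(x)$ is proportional to $(|x_i|/r-3\alpha)_+$ and $\sum p_i(x)=1$. The weight sent by $X$ arrives in $\Gamma_\alpha(X)$. The $p_i$ have Lipschitz constant $C/r$, so each point $b$ of level $r-1$ receives at most $1+C/r$ in all. If $b$ is not adjacent to $X\cap Z_{2\alpha}$, it receives weight from at most one point of $X$.

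Call $b$ an *exit* if it is adjacent to $X\cap Z_\alpha$ and has an outward neighbor $x'\notin X$ in a direction $i$ with $|x'_i|\ge r/3$. Then $p_i(x')\ge1/5$, so $b$ receives at most $9/10$ from $X$. If there are $m$ exits,
$$|X|\le|\Gamma_\alpha(X)|+C|X\cap Z_{2\alpha}|/r-m/10.$$
It suffices to show that $|X\cap Z_{2\alpha}|\le C\varepsilon r\,m$.

Take $x\in X\cap Z_{2\alpha}$ with $|x_i|\ge|x_j|\ge|x_k|$. Choose $t'\in I(x_k)$ uniformly among the planes provided by porosity. Move $x_k$ to $t'$ in unit steps, increasing $|x_i|$ at each step. Then take $\lceil\varepsilon r\rceil$ steps which decrease $|x_j|$ and increase $|x_i|$. This path stays in $Z_\alpha$ and must leave $X$, and it does so through an exit.

Since $\sum_t\mathbf 1[t'\in I(t)]/|I(t)|\le C$, the expected number of paths whose first part ends at a given point is bounded. Both parts follow diagonals for at most $\lceil\varepsilon r\rceil$ steps. So the expected number of paths through a given exit is at most $C\varepsilon r$. ∎

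In particular, a porous set satisfies Hall's condition. Call $X$ *tight* if $|\Gamma(X)|=|X|$. A tight porous set avoids $Z_{\theta/2}$, and $\Gamma(X)=\{x^\downarrow:x\in X\}$. The map $x\mapsto x^\downarrow$ is then the only matching of $X$ into $\Gamma(X)$, because any other edge fails to decrease the dominant coordinate.

A *layer* on $W\subset S_r$ is a matching of $W$ into $S_{r-1}$. The points of $S_{r-1}$ which it does not cover are its *vacancies*. A *hop* moves the partner of some $w\in W$ from $b$ to a vacancy $b'$ adjacent to $w$. The points $b,b'$ have a common inward neighbor $u$. If a tiling contains both $wb$ and $b'u$, the hop is achieved by a flip. A hop is *allowed* if $w\in Z_\theta$ or if one of $b,b'$ is $w^\downarrow$.

**Lemma 3.2.** *Let $W$ be porous. Two layers on $W$ whose sets of vacancies differ in $m$ points are joined by allowed hops. The intermediate sets of vacancies differ from the first one in at most $m+C$ points.*

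**Proof:** First permit all hops. The two layers differ along paths and cycles. Each path is switched by moving a vacancy along it. From a cycle, some vacancy can be reached by an alternating path; otherwise the reachable part of $W$ would be a tight set with two matchings. Bring a vacancy along a shortest such path, move it around the cycle, and send it back.

Now consider a hop of $w$ from $b$ to $b'$ which is not allowed. It suffices to vacate $w^\downarrow$ by allowed hops which avoid $b$ and $b'$. We can then move $w$ through $w^\downarrow$ to $b'$ and undo the other hops.

Starting from $w^\downarrow$, pass repeatedly from a point to any point, other than $b$ and $b'$, to which its partner would be allowed to hop. Suppose that the set $Y$ so reached contains no vacancy, and let $X$ be the set of its partners. Then $\Gamma_\theta(X)\subset Y\cup\{b,b'\}$, so $|\Gamma_\theta(X)|\le|X|+2$.

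Let $k$ be the dominant direction of $w$. Follow the chain in which each partner is sent inward in direction $k$. None of these partners is already matched in that direction, so $|x_k|$ drops by one at each step. The steps are allowed as long as $|x_k|\ge\theta r$. Thus $X$ contains at least $r/2$ points with $2\theta r\le|x_k|\le(1-4\theta)r$. These lie in $Z_{2\theta}$, contradicting Lemma 3.1. ∎

**Lemma 3.3.** *Let $w,b,b',u$ belong to an allowed hop. No tight porous set $X\subset S_{r-1}\setminus\{b,b'\}$ is adjacent to $u$.*

**Proof:** Otherwise $u=x^\downarrow$ for some $x\in X$, and $x\notin Z_{\theta/2}$. Then $w\notin Z_\theta$, and $w$ has the same dominant direction as $x$. Since the hop is allowed, $x$ is $b$ or $b'$. ∎

## 4. Cores

Fix an integer $\nu$, and let $\rho\le4\lambda n$ be large. In this section constants may depend on $\nu$. Let $P_0\subset S_\rho$ be the set of points matched outward by $V$. A *plug* is a set $P\subset S_\rho$ with $|P|=|P_0|$ which differs from $P_0$ in at most $\nu$ points, its *defects*. A *core* is a tiling of $D_\rho\setminus P$. This region is closed under inward steps, so its cycles bound chains of its own plaquettes. By Lemma 2.1, differences of twists of cores with the same plug do not depend on the exterior.

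**Proposition 4.1.** *There are $c_0>0$ and sets $\mathcal W_\rho(P)$ of cores with the following properties.*

*(a) Elements of $\mathcal W_\rho(P)$ with equal twist are joined by flips.*

*(b) Some core with plug $P$ differs from $V$ in $O(\rho)$ dominoes, and every twist within $c_0\rho^4$ of its twist occurs in $\mathcal W_\rho(P)$.*

*(c) Suppose that an allowed hop at level $\rho+1$ changes $P$ into a plug $P'$. Then each twist in (b) is attained by an element which contains $b'u$ and which becomes an element of $\mathcal W_\rho(P')$ when $b'u$ is replaced by $bu$.*

*(d) The restriction of $V$ belongs to $\mathcal W_\rho(P_0)$. For $\rho'>\rho$, elements of $\mathcal W_\rho(P_0)$, extended by $V$, belong to $\mathcal W_{\rho'}(P_0)$.*

We begin with some facts about columns. A horizontal domino directly below two vertical ones can be raised two units by two flips. So, in a region which meets each column in an interval and is tiled vertically near its top, all horizontal dominoes can be raised, the highest first.

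Call a vertically tiled column *charged* if the lower ends of its dominoes are black. A horizontal domino can be inserted between adjacent columns exactly when just one of them is charged, and it exchanges their states. Hence, on a connected set of columns, a stack of horizontal dominoes leads from any pattern of charges to any other with the same total. In a vertically tiled zone, flips can create such a stack followed by its mirror image: a flip creates two horizontal dominoes, and the upper one is then raised.

A *pipe* is a straight row of cells tiled parallel to its axis, in which the dominoes of one of the four lines are shifted by one unit. It carries one unit of flow, of either sign according to the line chosen, and leaves an unmatched vertex at each end. A core is *$\kappa$-tame* if it agrees with $V$ outside a family of disjoint pipes and a family of balls of radius $\kappa$, called *joints*. We require that the joints contain the defects and the ends of the pipes, and that every ball of radius $L_*$ meets at most $\kappa$ pipes and joints. The constant $L_*$ is chosen after $\kappa$.

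**Lemma 4.2.** *Given $\kappa$, let $L_*$ and $\rho$ be large. Two $\kappa$-tame cores with the same plug and twist, which differ only in a ball of radius $\kappa$, are joined by flips.*

**Proof:** Take as upward direction the inward direction of the largest coordinate of the ball, and measure heights from its center. Given any function $T'(T)$, the pigeonhole principle gives a bounded $T\ge C\kappa$ such that no nearby joint or horizontal pipe has points at heights between $T$ and $T'$.

Take an upward cone containing the ball, whose sections are $\ell^1$ balls growing by one unit per floor. Let $U$ be a square of cell columns containing its section at height $T$. Let $U'$ and $U''$ be the concentric squares two and four times as large. Intersect all of them with $B$.

Let $\Omega$ consist of the points of the core which lie in the cone below height $T$, or over $U$ between heights $T$ and $T'$. Remove the points matched to the outside of this set. Each of these is at an end of its column, because the cone and $S_\rho$ have slope one and, above height $T$, horizontal dominoes stay within cells. Thus $\Omega$ meets columns in intervals and is tiled by both cores.

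Above height $CT$ the prism over $U''$ lies inside the core. Turn its cells to the vertical direction. In both cores, raise all horizontal dominoes of $\Omega$ into this prism. The two tilings now differ only in a bounded zone over $U$, with vertical dominoes below and above it.

Use the columns of $U''\setminus U$ to create a stack below this zone and its mirror image above it, so that in between exactly half of the columns of $U'$ are charged. Next, over $U'$, create a stack and its mirror image below the zone, and another such pair above it. Choose them so that, in the middle of each pair, a horizontal section of $U'$ is crossed by no domino.

Between these two sections we see two tilings of a box. Their twists are equal by Lemma 2.1, and we may leave as many vertical floors on top as we wish. There are finitely many possible pairs for each $T$, so Theorem 2 applies if $T'(T)$ is large enough. ∎

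**Proof of Proposition 4.1:**

*Tokens.* A *token* is a $4\times4\times4$ union of cells with a tiling of twist $1$ or $-1$. For a tame core $W$ and $|j|\le c\rho^3$, let $W\oplus j$ be obtained by inserting $|j|$ tokens with the sign of $j$. They are placed at mutual distance at least $L_*$, in the part where $W$ agrees with $V$. By Lemma 4.2, a token can be moved by bounded steps, jumping over pipes and joints. So $W\oplus j$ is well defined up to flips.

If tame cores $W,W'$ differ in a bounded ball, their twists differ by a bounded amount. Gathering that many tokens near the ball and applying Lemma 4.2 gives
$$W\oplus j\approx W'\oplus j'\quad\text{whenever the two twists are equal.}\tag{4}$$

*Wirings.* Let $L$ be large in terms of $\nu$. Consider the grid formed by the points of $L\mathbb Z^3$ at distance at least $10L$ from the complement of $D_\rho$. The *anchor* of $x\in S_\rho$ is a nearest grid point. Let $\gamma_x$ be the grid path from the anchor to $0$ which annuls the three coordinates in order. Put
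$$\varphi(P)=\pm\Big(\sum_{x\in P}\gamma_x-\sum_{x\in P_0}\gamma_x\Big),$$
with the sign determined by the color of $S_\rho$. Only defects contribute. We shall also use circulations $\psi$ on the grid shifted by $(L/2,L/2,L/2)$, whose lines avoid those of the first grid.

Given such a flow, lay the corresponding number of parallel pipes along each straight stretch between branch points and corners. Put them in fixed, well separated positions within distance $L/10$ of the stretch. A *wiring* of the flow is a tame core which consists of these pipes, apart from joints around the ends of the stretches and around the defects. Wirings of one flow, or of flows differing by a grid square, are related by retilings of bounded balls.

Wirings exist. A cell from which a black and a white vertex have been removed can be tiled. So two unmatched vertices of opposite colors can be eliminated by retiling any path of cells between them. At a branch point or corner, the pipes bring equally many black and white unmatched vertices. These are far apart from one another, so Menger's theorem joins them by disjoint paths of cells.

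Next, group the defects and their anchors into clusters of bounded diameter which are far apart in comparison, and cut the pipes at a large bounded distance from each cluster. Take as upward direction the inward direction of a coordinate of size at least $\theta\rho/2$ on the cluster. Over a square of cell columns containing the cluster, tile vertically, starting from the boundary of the core. Add a stack of horizontal dominoes which aligns the columns with the cells, except for a few well separated columns, which continue as pipes. Join the loose ends as before.

This construction can accommodate the domino $b'u$ of (c). Take as vertical direction the dominant direction of $w$ if $w\notin Z_\theta$, and one of its two large directions otherwise. If $b'u$ is vertical, it is already present. Otherwise place it first. It obstructs a column only if the point $z$ below $u$ belongs to the core. In that case $z\neq b$, so $w\in Z_\theta$ has a second large direction. Match $z$ inward in that direction, treat the point below its partner in the same way, and continue. This process follows a diagonal of $S_\rho$. By (2), it meets $P$ or leaves $B$ within $(\nu+1)h$ steps. The remaining region meets columns in intervals, as before.

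*A register.* For $g=1,2,4,\dots$, take two linked rectangular solid tori, of size and distance to the origin $O(gL_*)$, with different pairs far apart. Fill the first with $g^2$ rectangular loops parallel to the $x_1x_3$-plane, and the second with $g^2$ loops parallel to the $x_2x_3$-plane. Place the loops on the shifted grid, at mutual distance at least $L_*$.

Create these loops one after another, in order of increasing $g$. Grow each loop row by row, one grid square at a time. This defines circulations $\psi_0=0,\psi_1,\dots$. Reversing the loops of the second kind defines $\psi_{-1},\psi_{-2},\dots$. Their values, and their numbers of stretches in any ball of radius $L_*$, are bounded independently of $L_*$. We use only the indices $m$ for which the loops lie within distance $\rho/(100\lambda)$ of the origin.

Let $\operatorname{lk}(m)$ be the total linking number of the completed loops of $\psi_m$, with orientations chosen so that it is nondecreasing in $m$. It has increments $O(\rho^2)$ and reaches $\pm c\rho^4$. We claim that, for a suitable choice of sign convention, wirings of $\varphi(P)+\psi_m$ and of $\varphi(P)$ differ in twist by
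$$2\operatorname{lk}(m)+O(\rho^2).\tag{5}$$

First take $P=P_0$ and completed loops only. Wire each loop with dominoes parallel to its own plane. In (1), cells tiled by parallel dominoes contribute nothing. Each crossing of two horizontal pipes in the vertical projection contributes its sign. This gives exactly $2\operatorname{lk}(m)$.

The remaining effects are all $O(\rho^2)$. There are $O(\rho^2)$ joints which may be tiled differently, and an unfinished loop accounts for $O(\rho^2)$ bounded retilings. Finally, $\varphi(P)$ involves $O(\rho)$ dominoes, while the rectangles spanning the loops form a chain with values $O(\rho)$; Lemma 2.1 then bounds the effect of $\varphi(P)$. This proves (5).

*Conclusion.* Let $\mathcal W_\rho(P)$ consist of the cores joined by flips to some $W\oplus j$, where $W$ is a wiring of $\varphi(P)+\psi_m$ and $|j|\le\rho^{5/2}$. Property (d) is clear. Property (b) follows from (5), with $|j|\le C\rho^2$.

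For (a), pass from one index $m$ to the other through the intermediate indices, applying (4). By (5) and monotonicity, at most $C\rho^{5/2}$ tokens are needed at any time.

For (c), take a wiring which contains $b'u$. After the replacement it is a wiring, for the plug $P'$, of the same flow plus a short path between the anchors of $b$ and $b'$. The paths $\gamma$ from adjacent grid points bound a ladder of $O(\rho)$ squares. Sweeping these ladders changes the flow into $\varphi(P')+\psi_m$, through flows with boundedly many additional corners. By (4), this changes $j$ by $O(\rho)$. ∎

## 5. The inductive step

Let $c_1,\eta,\delta,R_0$ be positive parameters. The origin is *good* for $M$ if the following hold for every power of two $r$ with $R_0/4\le r\le4\lambda n$.

1. $M$ is $(\delta,\lceil r^{5/6}\rceil)$-calm on $B\cap[-100\lambda r,100\lambda r]^3$.
2. For each axis $k$ and each plane $x_k=t$ meeting $B$, at least half of the planes $x_k=t'$, $t'\in I(t)$, are *rich*. This means that any $\lfloor\varepsilon r\rfloor$ consecutive points of a diagonal of the plane, lying in $B\cap[-2r,2r]^3$, include at least $c_1r$ sites matched in each of the directions $\pm e_i$. Here $i$ is the first axis of the plane.

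A tiling is *seeded* at the origin if it is an $(R_0,\eta)$-patch of a tiling for which the origin is good.

**Theorem 3.** *Given $c_1$, choose $\eta$ small, then $\delta$ small, then $R_0$ large. For large $n$, two tilings seeded at the same origin and having the same twist are joined by flips.*

The value of $\nu$ used below is an absolute constant, so $c_0$ does not depend on these parameters.

**Proof:** Consider a seeded tiling of twist $\tau$, obtained by patching $M$. Put $R_{i+1}=\lceil(1+\eta)R_i\rceil$, stopping as soon as $R_i\ge3\lambda n$. By Lemma 2.2, $M$ has an $(R_i,\eta)$-patch, whose twist is within $C\eta R_i^4$ of $\tau$. For small $\eta$, we can replace its core of radius $\lfloor R_i/4\rfloor$ by an element of $\mathcal W_{\lfloor R_i/4\rfloor}(P_0)$ so that the twist becomes $\tau$. Call the result $N_i$, taking $N_0$ to be the seeded tiling itself.

The last $N_i$ agrees with $V$ outside its core. By Proposition 4.1(a), it therefore suffices to show that $N_i\approx N_{i+1}$. Write $R=R_i$. These two tilings coincide with $M$ outside $D_{(1+3\eta)R}$, and agree with $V$ between levels $R/2$ and $R$.

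The pieces of $S_r$ in the eight octants are convex. They disappear or become separated at no more than $20$ critical values of $r$. Choose an interval $[\rho,\rho_1]\subset[(1-30\eta)R,R]$, of length $\lfloor\eta R\rfloor$, containing no critical value. For each component $E$ of $B\setminus D_\rho$, any two points of $E$ with the same level in this interval are joined, at that level, by a polygonal curve with boundedly many sides.

Any tiling of the exterior of $D_\rho$ which coincides with $M$ outside $D_{(1+3\eta)R}$, and leaves a plug $P$, can be completed by an element of $\mathcal W_\rho(P)$ to a tiling of twist $\tau$. Indeed, with the core from Proposition 4.1(b), it differs from a patch of $M$ in at most $C\eta R^3$ edges. So its twist is within $C\eta R^4$ of $\tau$. We call this operation *refilling*. Changing one component at a time and refilling, we may assume that our two tilings differ outside $D_\rho$ only in one component $E$.

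*Marks.* We keep track of three kinds of features, called *marks*, which both tilings possess.

- A *hole* is a site of $M$, of level greater than $\rho$, which is matched outward. It is *spoiled* in a matching if it is matched inward.
- A *spare* is a domino $wb$ of $V$, with $\rho+2<|b|<|w|\le\rho_1$, together with a second inward neighbor $b'$ of $w$ which $V$ matches inward. Choose at most one $b'$ for each domino. The spare is spoiled if $wb$ is absent or $b'$ is matched outward.
- A vertex of $S_\rho$ is spoiled if it is matched outward in exactly one of $V$ and the given matching.

In any cube of side $s$ between these levels, all but a fraction $O(1/p+1/s)$ of the dominoes of $V$ are spares. So, having fixed $p$ large at the outset, a matching which is perfect in the region and spoils $o(s^3)$ spares in each such cube is $(1/100,s)$-calm there.

*Repairs.* A *repair at level $r$* starts from a matching with two unmatched vertices of opposite colors, both of level between $r-2$ and $r$. It changes nothing outside $D_r$. Put
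$$r^*=\min(r,\rho_1),\qquad s=s_0+\lceil(r^*-\rho)^{2/3}\rceil,\qquad d=Cs\log s,$$
where $s_0$ is a large constant and $d$ is as in Lemma 2.3.

An unmatched vertex $z$ of level $j>\rho$ is *pushed* as follows. We check below that $z$, together with the points of $S_j$ matched inward, forms a porous set. So an alternating path in the layer leads from $z$ to a vacancy. Switch a shortest such path, and remove the inward domino of the vacancy. The unmatched vertex is now at level $j-2$, unless the two unmatched vertices have annihilated each other. The only hole which a push can spoil is $z$. A shortest path stops at the first unspoiled spare it meets, so a push spoils boundedly many marks.

If $r^*-5d\le\rho$, push both vertices into $D_\rho$ and refill. Otherwise push both until their level is at most $r^*-4d$, and superimpose the matchings before and after the pushes. If an alternating path joins the two original unmatched vertices, switch just that path. If not, alternating paths join each of them to its new position. In the residual graph of the new matching, the unmatched black vertex reaches every point of one path, and the unmatched white vertex is reached from every point of the other.

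Both paths cross level $r^*-2d$, up to rounding. Join the crossing points by a polygonal curve at that level. Apply Lemma 2.3 to points spaced at most $s$ apart along the curve, with $H$ the set of unspoiled holes. We obtain an augmenting path. Switch it and refill.

The part of this path supplied by Lemma 2.3 spoils no hole, and has at most $Cd^2/s$ edges in a cube of side $s$. Every vertex off that part keeps the partner it had either before or after the pushes. We conclude that:

> (6) a repair at level $r$ spoils only marks with level between $r^*-5d$ and $r$. It spoils at most $C$ holes on each level, at most $C$ vertices of $S_\rho$, and at most $Cs\log^2s$ spares in each cube of side $s$.

Suppose now that the spoiled marks are those of at most $C_0$ repairs at each level up to $(1+3\eta)R$, where $C_0$ is an absolute constant. We verify the hypotheses used above.

At most $C\eta R$ holes are spoiled on each level. By condition 2, for $\eta$ small in terms of $c_1$, the points of a level which are matched inward form a porous set, even after one more point is added. A segment which leaves $B$ causes no difficulty, since it contains points outside that set.

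Next, $s$ changes by at most a factor $2$ over $5d$ levels. A cube used in a repair is therefore affected only by repairs with comparable $s$. There are at most $Cs^{3/2}$ of these, including those with $r>\rho_1$. They spoil at most $Cs^{5/2}\log^2s$ spares in the cube, so Lemma 2.3 applies when $s_0$ is large.

Finally, at most $Cs_0\log s_0$ repairs reach $S_\rho$. This gives the bound $\nu$ on the number of defects.

*The induction.* We prove the following statement for $\rho\le r\le(1+3\eta)R$.

> Let $N,N'$ have twist $\tau$ and cores in the sets $\mathcal W_\rho(P)$. Suppose that they coincide with $M$ outside $D_{(1+3\eta)R}$, coincide with each other outside $D_r$, and differ outside $D_\rho$ only in $E$. Suppose that the marks in $D_r$ spoiled by either of them are accounted for by at most $C_0$ instances of (6) at each level above $r$. Then $N\approx N'$.

For the largest $r$ this is what we need. For $r=\rho$ it is Proposition 4.1(a). Let $r>\rho$. Both tilings match the same porous set $W\subset S_r$ inward; call these dominoes the *top layer*.

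Consider in turn the cycles of $N\triangle N'$ which meet $S_r$. Go around each, starting from a point of $S_r$ and replacing dominoes of $N$ by those of $N'$. Pause whenever the vertex left unmatched at the front lies in $S_r$, and at the end of the cycle. Each matching so obtained has at most two unmatched vertices, of levels $r$ and $r-1$. It spoils only marks spoiled by $N$ or $N'$, and consecutive ones have top layers differing in boundedly many edges.

Repair and refill each of these matchings separately. We get a sequence of tilings which starts with $N$ and ends with a tiling having the top layer of $N'$. Consecutive top layers have the same vacancies, with boundedly many exceptions. By Lemma 3.2 they are joined by allowed hops, during which the vacancies stay within a bounded number of changes of those of one tiling $\tilde N$ of the sequence.

For each of these hops we construct a tiling in which it is a flip. Start from $\tilde N$. Exchange the required points of $S_{r-1}$ between those matched outward and those matched inward, one pair at a time, with a repair at level $r-1$ after each exchange. This allows us to install the top layer which precedes the hop.

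If $r=\rho+1$, Proposition 4.1(c) now provides a core containing $b'u$. Otherwise, insert $b'u$, leaving the former partners of $b'$ and $u$ unmatched. If the former partner $z$ of $u$ has level $r-1$, push it along a shortest path which avoids $u$. Such a path exists: otherwise the points of $S_{r-1}$ reachable from $z$ would form a tight set adjacent to $u$, contradicting Lemma 3.3. The rest of the repair does not touch $b'u$. The resulting tiling contains $wb$ and $b'u$, so the hop is a flip.

We have obtained a sequence of tilings from $N$ to $N'$ in which consecutive terms either differ by a flip or have the same top layer. Each term was constructed from $N$ and $N'$ by a bounded number of repairs and of direct changes near level $r$, and this bound does not depend on $C_0$. Choose $C_0$ to cover two terms at once. Consecutive terms with the same top layer then satisfy the hypotheses for $r-1$, so they are joined by flips. ∎

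## 6. Random tilings

It remains to find a common seed. Condition 2 concerns individual planes, so we need to compare the box with a torus with an error no larger than a constant times the surface area.

**Lemma 6.1.** *In a discrete torus with even sides at least $4$, let $F$ be the set of edges crossing some coordinate planes which separate cells. A uniform tiling avoids $F$ with probability at least $(2e)^{-|F|}$.*

**Proof:** We use Gurvits's inequality [G]. If $f$ is a homogeneous real stable polynomial of degree $m$ in $m$ variables, with nonnegative coefficients, then the coefficient of $x_1\cdots x_m$ is at least $e^{-m}\inf_{x>0}f(x)/(x_1\cdots x_m)$.

Let $U$ be the set of white endpoints of edges of $F$. Let $f$ be the coefficient of $\prod_{w\notin U}x_w$ in
$$\prod_{b\text{ black}}\ \sum_{w\sim b,\ bw\notin F}x_w.$$
It is obtained by differentiating and setting variables to zero, so it is stable. Its coefficient of $\prod_{w\in U}x_w$ counts the tilings which avoid $F$.

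Pair the vertices on each side of each plane by edges which are parallel to the plane and lie within cells. Given a tiling, reassign each black vertex which uses an edge of $F$ to its mate in the corresponding pairing. This produces a term of $f$, and each term comes from at most $2^{|F|}$ tilings. By translation invariance, each $w\in U$ gains on average as many partners as it loses, so its mean exponent is $1$. If the torus has $Z$ tilings, the inequality of arithmetic and geometric means gives $f(x)\ge2^{-|F|}Z\prod_{w\in U}x_w$. Since $|U|\le|F|$, the lemma follows. ∎

Divide space into *blocks* of side $a$. The *current* of a block is $a^{-3}$ times the sum of the directions of the dominoes it contains. The block is *$\delta$-bad* if the current has norm greater than $\delta$. If all but a fraction $\delta$ of the blocks near a point are not $\delta$-bad, then $|\bar J|\le C(\delta+1/a+a/s)$ at that point.

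**Lemma 6.2.** *Given $\delta$, there is $c_\delta>0$ such that, for large $a$, for $n$ large in terms of $a$, and for every set $S$ of blocks in $B$,*
$$\Pr[\text{all blocks of }S\text{ are }\delta\text{-bad}]\le\exp(Cn^2-c_\delta a^3|S|).$$

**Proof:** Let $\operatorname{ent}(v)$ be the largest specific entropy of a measure on tilings of $\mathbb Z^3$ which is invariant under even translations and has mean current $v$. Chandgotia, Sheffield and Wolfram [CSW] prove that this function is concave, and strictly concave in the interior of its domain. It is even, so its maximum is attained only at $0$.

Let $Z_a$ be the number of tilings of a block in which dominoes may protrude, and let $Z_a'$ be the number of $\delta$-bad ones. Then $Z_a\ge e^{\operatorname{ent}(0)a^3}$. Moreover $Z_a'\le e^{(\operatorname{ent}(0)-2c_\delta)a^3}$ for some $c_\delta>0$ and all large $a$. Otherwise, along a subsequence, take the uniform measure on the bad patterns with the most frequent current, and average it over even translations. A limit of these measures would have maximal entropy and nonzero current.

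Consider a torus whose sides are multiples of $2a$, with $m$ blocks. Reflecting the most frequent set of protruding dominoes shows that it has at least $(2^{-6a^2}Z_a)^m$ tilings. So all its blocks are bad with probability at most $e^{-c_\delta a^3m}$.

Uniform tilings are reflection positive for planes between blocks [HL], as one sees by conditioning on the dominoes which cross the plane. Badness is invariant under these reflections. The chessboard estimate [FILS] states that the probability that $|S|$ given blocks are bad is then at most the $|S|/m$-th power of the probability that all blocks are bad. This gives the bound $e^{-c_\delta a^3|S|}$ on the torus.

Take such a torus with sides between $n_i+4$ and $n_i+2a+4$, and let $F$ correspond to the six planes which bound $B$. Conditionally on avoiding $F$, the tiling of $B$ is uniform. Apply Lemma 6.1. ∎

We shall use an elementary bound. Suppose that events $F_1,\dots,F_m$ satisfy $\Pr[\bigcap_{i\in I}F_i]\le e^{\sigma-t|I|}$ for every $I$. Expand the expectation of $\prod(1+e^{t/2}\mathbf 1_{F_i})$ and apply Markov's inequality. With probability at least $1-e^{-u}$, the number of events which occur is at most
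$$\frac2t\big(\sigma+u+me^{-t/2}\big).\tag{7}$$

Call a vertex *central* if it is at distance at least $n/4$ from the boundary.

**Proposition 6.3.** *There is $c_1>0$ such that, for every $\delta>0$ and all large $R_0$, the following holds for some $c>0$ and large $n$. With probability at least $1-e^{-cn^2}$, three quarters of the central vertices are good origins, even with the parameters $2c_1$ and $\delta/2$.*

**Proof:** *Condition 2.* Let $\delta_1$ be given by Lemma 2.2 for $\eta=1/2$. Take $a$ large and $K=\lceil a\log^3a\rceil$. A vertex $v$ is *open* if the cube of radius $3K$ around it lies in $B$ and meets no $(\delta_1/C)$-bad block. By Lemma 2.2 with $s=Ca$, the ball of radius $2K$ around an open vertex is *flexible*: it can be retiled so as to agree with $V$ within distance $K$ of $v$.

Fix $r$ and a coordinate plane, and divide space into $r\times r\times K$ *slabs* parallel to it. A *segment* is a set of $\lfloor\varepsilon r\rfloor$ consecutive points of a diagonal, parallel to the slabs and contained in $B$. A slab is *poor* if it contains the first point of a segment with fewer than $2c_1r$ sites of one of the two required kinds.

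Count as poor the $O(n^2/r^2)$ slabs within distance $4K$ of the two faces parallel to them. Split the others into boundedly many classes, within which segments from different slabs have disjoint $4K$-neighborhoods. There are two ways in which these slabs can be poor.

In the first, at least half of the points of the segment are not open. Then there are $m\ge cr/K$ bad blocks near it. The segment and $m$ such blocks can be chosen in at most $Cr^2K(C\log^9a)^m$ ways. By Lemma 6.2, (7) applies with $\sigma=Cn^2$, $t=ca^3r/K$ and $u=n^2$. The total volume of these slabs is thus at most
$$Cn^2rK^2/a^3+Cn^3e^{-c'r},$$
where $c'$ depends on $a$.

In the second, at least half of the points are open. Then, for some progression of step $10K$ in the segment, at least half of the corresponding balls are flexible. Fix the segments and progressions, and condition on the dominoes not contained in these balls. Flexibility is determined by this information, and the balls are tiled independently and uniformly. Each flexible ball agrees with $V$ within distance $K$ of its center with probability at least $6^{-CK^3}$. By (2), it then gives the segment sites of both kinds.

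For $c_1$ small in terms of $K$, Chernoff's bound and a union bound over the choices give the hypothesis of (7) with $\sigma=0$ and $t=c'r$. Take $u=c''n^2$. The total volume of these slabs is at most
$$Cc''n^2rK/c'+Cn^3e^{-c'r/2}.$$

Suppose that condition 2 fails at an origin, for the scale $r$. Then the planes which meet poor slabs within horizontal distance $Cr$ have density at least $\varepsilon/2$ in some interval starting at that origin. By the one-dimensional Hardy–Littlewood maximal inequality, the number of such origins is at most $C$ times the volume of the poor slabs. Summing over the powers of two $r\ge R_0/4$, their proportion is at most
$$C\frac{K^2}{a^3}+C\frac{c''K}{c'}+C\sum_re^{-c'r/2}+o(1).$$
This is less than $1/8$ if $a$ is large, then $c''$ is small and $R_0$ is large.

*Condition 1.* Use a new block size, large in terms of $\delta$, and let constants depend on $\delta$. Put $s=\lceil r^{5/6}\rceil$ and divide space into cubes of side $s$. Call a cube *rough* if more than a fraction $\delta/C$ of its blocks are $(\delta/C)$-bad. By Lemma 6.2 and (7), with $t=cs^3$ and $u=n^2$, there are at most $Cn^2/s^3+Cn^3e^{-cs^3}$ rough cubes. Condition 1 can fail only within distance $Cr$ of one of them. The proportion of such origins is at most
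$$Cr^3/(ns^3)+Cr^3e^{-cs^3}\le Cr^{-1/2}.$$
The sum over $r\ge R_0/4$ is less than $1/8$ for large $R_0$. ∎

**Proof of Theorem 1:** Take $c_1$ from Proposition 6.3. Then take $\eta,\delta,R_0$ as in Theorem 3, with $R_0$ large enough for the proposition. Let $R^*$ be a much larger constant. For a coset of $R^*\mathbb Z^3$, consider the balls of radius $2R_0$ around its central points.

Call such a point $o$ *eligible* if its ball can be retiled, in both $M$ and $M'$, so that both become seeded at $o$, however the other balls are tiled. Eligibility depends only on the dominoes not contained in the balls.

A point which is good for both tilings, with the parameters $2c_1$ and $\delta/2$, is eligible. Indeed, the other balls matter only at scales $r\ge cR^*$. For large $R^*$ they occupy an arbitrarily small fraction of every segment and smoothing cube at these scales. So $o$ remains good with the parameters $c_1,\delta$ when they are retiled, and Lemma 2.2 provides the required patches.

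By Proposition 6.3, with probability at least $1-2e^{-cn^2}$, half of the central points are good for both tilings. Some coset then has at least $cn^3$ eligible points. For a fixed coset, condition on the dominoes not contained in its balls. Each eligible ball receives the required tilings with probability at least $6^{-CR_0^3}$, independently of the others. So the probability that some coset has $cn^3$ eligible points and no common seed is at most $e^{-c'n^3}$.

Outside an event of probability $e^{-c''n^2}$, the tilings $M$ and $M'$ are therefore seeded at the same origin. If their twists are equal, Theorem 3 gives $M\approx M'$. ∎

## References

[CSW] N. Chandgotia, S. Sheffield and C. Wolfram, *Large deviations for the 3D dimer model*, arXiv:2304.08468.

[DT] P. A. Deift and C. Tomei, *On the determinant of the adjacency matrix for a planar sublattice*, J. Combin. Theory Ser. B 35 (1983), 278–289.

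[FILS] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, *Phase transitions and reflection positivity I*, Comm. Math. Phys. 62 (1978), 1–34.

[FKMS] J. Freire, C. J. Klivans, P. H. Milet and N. C. Saldanha, *On the connectivity of spaces of three-dimensional tilings*, arXiv:1702.00798.

[G] L. Gurvits, *Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all*, Electron. J. Combin. 15 (2008), R66.

[HL] O. J. Heilmann and E. H. Lieb, *Lattice models for liquid crystals*, J. Statist. Phys. 20 (1979), 679–693.

[HLT] I. Hartarsky, L. Lichev and F. Toninelli, *Local dimer dynamics in higher dimensions*, arXiv:2304.10930.

[JS] M. Jerrum and A. Sinclair, *Approximating the permanent*, SIAM J. Comput. 18 (1989), 1149–1178.

[KS] C. J. Klivans and N. C. Saldanha, *Domino tilings and flips in dimensions 4 and higher*, Algebr. Comb. 5 (2022), 163–185.

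[MS] P. H. Milet and N. C. Saldanha, *Domino tilings of three-dimensional regions: flips, trits and twists*, arXiv:1410.7693.

[S1] N. C. Saldanha, *Domino tilings of cylinders: the domino group and connected components under flips*, arXiv:1912.12102.

[S2] N. C. Saldanha, *Domino tilings of cylinders: connected components under flips and normal distribution of the twist*, Electron. J. Combin. 28 (2021), P1.28.

[ST] N. C. Saldanha and C. Tomei, *Cut-and-paste of quadriculated disks and arithmetic properties of the adjacency matrix*, arXiv:0904.4814.

[T] W. P. Thurston, *Conway's tiling groups*, Amer. Math. Monthly 97 (1990), 757–773.
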